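# Operadic models for all bounded below spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit suboperad $\mathcal O$ of the stable Barratt–Eccles operad. We prove that the ∞-category of all bounded below spectra is equivalent to the ∞-category of bounded below, Frobenius-perfect, weight-graded $\mathcal O$-algebras over $\mathbb Z$. No completeness or finite type hypothesis is needed. Over a separably closed field of characteristic $p$, ungraded $\mathcal O$-algebras model all bounded below $p$-complete spectra, and we identify the essential image. This extends Gill's embedding theorem and circumvents a gap in its proof.

## 1. Introduction

### Previous results

Mandell [Ma1] proved that $\overline{\mathbb F}_p$-cochains embed connected nilpotent $p$-complete spaces of finite $p$-type in $E_\infty$-algebras. Bachmann and Burklund [BB] removed the finite type hypothesis by using coalgebras, and identified the image of the simply connected spaces. A point-set version is given in [PRY].

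Over $\mathbb Z$, the cochain functor is faithful but not full [Ma2]. Fully faithful integral models of other kinds are due to Yuan [Yu] for finite simply connected spaces, and to Horel [Ho] for nilpotent spaces of finite type.

For spectra, the strongest operadic statement I know is due to Gill [Gi, Theorem 1.6]. He forms the inverse limit $\mathcal E_{\rm st}$ of the operadic suspensions of the Barratt–Eccles operad. His theorem asserts that $\overline{\mathbb F}_p$-cochains embed **bounded below, $p$-complete spectra of finite $p$-type** fully faithfully in $\mathcal E_{\rm st}$-algebras. It does not describe the image.

### New results

In §2 we define a suboperad $\mathcal O\subset\mathcal E_{\rm st}$ over $\mathbb Z$. It is dense in the inverse limit topology. Let $\mathrm{Alg}(R)$ be the ∞-category of $\mathcal O$-algebras in complexes of $R$-modules, with quasi-isomorphisms inverted.

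We show that $\mathrm{Alg}(R)$ is stable and presentable. It therefore has mapping spectra $\hom(A,B)$, and tensors $X\otimes A$ and cotensors $A^X$ by a spectrum $X$. The ring $R$ is an $\mathcal O$-algebra, and the complexes underlying $X\otimes R$ and $R^X$ are the chains and cochains of $X$. In characteristic $p$, the homology of an algebra carries a Frobenius-semilinear operator $\varphi$, the operation $P^0$ (§3).

**Theorem A.** *Let $k$ be a separably closed field of characteristic $p$.*

1. *The chains functor $X\mapsto X\otimes k$ is fully faithful from all bounded below $p$-complete spectra to $\mathrm{Alg}(k)$. Its essential image consists of the algebras whose homology is bounded below and is spanned over $k$ by $\varphi$-fixed classes.*
2. *If $Y$ is bounded below, $p$-complete and of finite $p$-type, then $\hom(X,Y)\to\hom(k^Y,k^X)$ is an equivalence for every spectrum $X$.*

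For the integral theorem, let $\mathrm{Alg}^{\rm gr}(R)$ be the ∞-category of *weight-graded* algebras $A=\bigoplus_{w\in\mathbb Q_{>0}}A(w)$. The differential preserves weights, and the operations add them. In characteristic $p$, the operator $\varphi$ maps weight $w$ to weight $pw$.

**Definition.** A weight-graded algebra $A$ over $\mathbb F_p$ is *perfect* if $H_*A(w)=0$ for $w\notin p^{\mathbb Z}$ and $\varphi$ is bijective on homology. A weight-graded algebra $A$ over $\mathbb Z$ is *perfect* if $H_*A(w)$ is torsion for $w\ne1$ and $A\otimes^L\mathbb F_p$ is perfect for every prime $p$.

**Theorem B.** *The ∞-category of bounded below spectra is equivalent to the full subcategory of $\mathrm{Alg}^{\rm gr}(\mathbb Z)$ of perfect algebras $A$ with $H_*A(1)$ bounded below. If $X$ corresponds to $A$, then $A(1)\simeq C_*(X;\mathbb Z)$.*

The grading can be absorbed into the operad.

**Corollary C.** *There is an ordinary dg operad over $\mathbb Z$ whose ∞-category of algebras contains the ∞-category of bounded below spectra as a full subcategory.*

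Theorem A(2) is Gill's statement with $\mathcal O$ in place of $\mathcal E_{\rm st}$. Theorem A(1) removes finite type and determines the image. Theorem B also removes $p$-completion and the extension of scalars. Boundedness cannot simply be dropped, since $KU/p$ has zero integral homology.

The change of operad matters. The proof in [Gi] rests on an exact sequence which, as we show in §7, is not exact. For $\mathcal O$ the corresponding sequence is exact. For $\mathcal E_{\rm st}$ itself we obtain a retraction onto all bounded below $p$-complete spectra (Corollary 7.1), but we neither prove nor disprove fullness. Our proofs use no result of [Gi].

### Credit for ideas

The Artin–Schreier cell model is Mandell's [Ma1], adapted to spectra by Gill. The condition on fixed classes is the solvability condition of Lurie [Lu2] and [BB]. The perfectness condition is modelled on [Yu]; compare also Burklund and Subramanian [BS]. Lemma 6.3 is a stable form of the deformation argument of [Ma2]. Lemma 4.1 is a known form of Adams descent (compare [NP, §10]), and we include a proof.

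Complexes are graded homologically, with $H^d=H_{-d}$. The sphere spectrum is $\mathbb S$.

## 2. The operad and its algebras

Let $\mathcal E$ be the nonunital Barratt–Eccles operad over $\mathbb Z$. Thus $\mathcal E(0)=0$, and $\mathcal E(n)_d$ has as basis the sequences $(w_0,\dots,w_d)$ of orderings of $\{1,\dots,n\}$ with $w_i\ne w_{i+1}$. We recall the following facts from [BF] and [Fr, §0.1].

- The Alexander–Whitney diagonal $\Delta:\mathcal E\to\mathcal E\otimes\mathcal E$ is a coassociative, counital map of operads. Hence tensor products of $\mathcal E$-algebras are $\mathcal E$-algebras. Normalized cochains $N^*(K)$ and reduced cochains $\tilde N^*(K)$ are naturally $\mathcal E$-algebras.
- Let $\mathcal E_m$ be spanned by the sequences in which each pair of letters changes order fewer than $m$ times. This suboperad is preserved by $\Delta$, and it models the chains on the little $m$-cubes operad [Be].
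- Let $u=\tilde N^*(S^1)$, a copy of $\mathbb Z$ in degree $-1$, with structure map $\mathrm{sgn}:\mathcal E\to\mathrm{End}_u$. An action of the operadic suspension $\Lambda\mathcal P$ on $A$ is an action of $\mathcal P$ on $u\otimes A$. The functor $A\mapsto u\otimes A$ on $\mathcal E$-algebras corresponds to the operad map
$$\sigma=(\mathrm{sgn}\otimes1)\Delta:\Lambda\mathcal E\to\mathcal E .$$
In arity $n$, it sends $(w_0,\dots,w_d)$ to $\pm(w_{n-1},\dots,w_d)$ if $d\geq n-1$ and $w_0,\dots,w_{n-1}$ have distinct first letters. Otherwise it gives $0$.

If the first letters are distinct, every pair changes order within $w_0,\dots,w_{n-1}$. So $\sigma$ restricts to $\Lambda\mathcal E_{m+1}\to\mathcal E_m$, an observation of Mandell recorded in [Fr].

This restriction is surjective. Given $(w_0,\dots,w_d)$ with $w_0=(a_1,\dots,a_n)$, put $v_i=(a_i,\dots,a_1,a_{i+1},\dots,a_n)$. Each pair changes order exactly once in $v_n,\dots,v_1=w_0$. Hence $(v_n,\dots,v_2,w_0,\dots,w_d)$ is a preimage up to sign.

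**Definition 2.1.** Taking limits along $\sigma$, put
$$\mathcal O_m=\lim_r\Lambda^r\mathcal E_{m+r},\qquad \mathcal O=\bigcup_{m\ge1}\mathcal O_m\ \subset\ \mathcal E_{\rm st}=\lim_r\Lambda^r\mathcal E .$$
Commutative rings, possibly without unit, are $\mathcal O$-algebras via $\mathcal O\to\mathcal E\to\mathrm{Com}$.

In each arity and degree, these towers consist of split surjections of finitely generated free $\mathbb Z[\Sigma_n]$-modules. Their limits are therefore products of finitely generated projective modules. Since $\mathbb Z[\Sigma_n]$ is noetherian, $\mathcal O(n)_d$ is flat over it. Moreover, for $G\le\Sigma_n$ and a finitely generated $G$-module $Z$,
$$\mathcal O_m(n)\otimes_GZ=\lim_r\big(\Lambda^r\mathcal E_{m+r}(n)\otimes_GZ\big).\tag{1}$$
The same argument shows that $\mathcal E_{\rm st}\otimes\mathbb F_p$ is Gill's operad.

**Lemma 2.2.** *If $G\le\Sigma_n$ is not transitive, then $\mathcal O(n)\otimes_GZ$ is acyclic for every $G$-module $Z$. Consequently $H_*(\mathcal O(n)\otimes_{\Sigma_n}Z)$ is torsion if $n>1$, and vanishes $p$-locally if $n$ is not a power of $p$.*

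*Proof.* We may assume that $Z$ is finitely generated and that $G\le\Sigma_a\times\Sigma_b$, with $a,b\ge1$ and $a+b=n$.

Composition with the product $\mu\in\mathcal E(2)_0$ gives a map $\mathcal E(a)\otimes\mathcal E(b)\to\mathcal E(n)$. It is a map of free $\mathbb Z[G]$-resolutions of $\mathbb Z$, hence a $G$-homotopy equivalence. Its composite with $\mathrm{sgn}$ is zero, because $\mathrm{sgn}$ is an operad map and $\mathrm{sgn}(\mu)=0$. So $\mathrm{sgn}$ is $G$-nullhomotopic in arity $n$.

Since $\Delta$ preserves each $\mathcal E_l$, the composite
$$\Lambda^{r+1}\mathcal E_{m+r+1}(n)\xrightarrow{\sigma}\Lambda^r\mathcal E_{m+r}(n)\subset\Lambda^r\mathcal E_{m+r+1}(n)$$
is also $G$-nullhomotopic. Thus the map from the tower (1) for $m$ to the tower for $m+1$ induces zero on both $\lim H_*$ and $\lim^1H_*$. By the Milnor sequences, $\mathcal O_m(n)\otimes_GZ\to\mathcal O_{m+2}(n)\otimes_GZ$ is zero on homology. The colimit over $m$ is therefore acyclic.

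The last assertions follow by transfer, using respectively the trivial subgroup and a Sylow $p$-subgroup. ∎

**Proposition 2.3.** *For every commutative ring $R$, the $\mathcal O$-algebras over $R$ form a combinatorial model category. The weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. The ∞-category $\mathrm{Alg}(R)$ is stable and presentable. The forgetful functor $U$ to the derived category of $R$ is conservative and preserves limits and colimits. The same holds with weight gradings.*

*Proof.* Weights play no role in the argument.

*Model structure.* Let $I$ be an $\mathcal E$-algebra that is free of finite total rank over $\mathbb Z$. The operad maps
$$\Lambda^r\mathcal E_{m+r}\xrightarrow{\Delta}\Lambda^r\mathcal E_{m+r}\otimes\mathcal E\to\Lambda^r\mathcal E_{m+r}\otimes\mathrm{End}_I$$
commute with $\sigma$ by coassociativity. Each $\mathrm{End}_I(n)$ has finite rank, so they induce $\mathcal O\to\mathcal O\otimes\mathrm{End}_I$. Thus $A\otimes I$ is an $\mathcal O$-algebra, naturally in the $\mathcal O$-algebra $A$ and in $I$.

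In particular $A\otimes N^*(\Delta^1)$ is a functorial path object. Every object is fibrant, so Quillen's path object argument [BM, §§2.5–2.6] gives the model structure. Hence $\mathrm{Alg}(R)$ is presentable [Lu1, §1.3.4]. It is pointed because $\mathcal O(0)=0$. The functor $U$ is a conservative right adjoint. It preserves filtered colimits, since these are formed on complexes and preserve quasi-isomorphisms.

*Cell attachments.* Let $A$ be a cell algebra, let $B$ be obtained from $A$ by attaching cells, and put $Q=B\amalg_A0$. We claim that the map of complexes $B/A\to Q$ is a quasi-isomorphism.

Apart from its differential, $B$ is free on a well-ordered set of generators $x_\alpha$. Each $dx_\alpha$ involves only earlier generators, and an initial segment generates $A$. Decompose $B$ according to the multiplicities $\nu=(\nu_\alpha)$ of the generators:
$$B=\bigoplus_\nu B_\nu,\qquad B_\nu=\mathcal O(|\nu|)\otimes_{\prod_\alpha\Sigma_{\nu_\alpha}}\bigotimes_\alpha(Rx_\alpha)^{\otimes\nu_\alpha}.$$
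Well-order the finitely supported functions $\nu$ by comparing them at the largest index where they differ. The differential of $B$ is the one induced from $\mathcal O$, plus terms that strictly lower $\nu$.

The kernel of $B/A\to Q$ is the sum of those $B_\nu$ that involve both a generator of $A$ and a generator outside $A$. These are acyclic by Lemma 2.2. Transfinite induction on $\nu$ proves the claim.

*Stability.* Choose $B$ acyclic, so that $Q$ represents $\Sigma A$. By the claim, $U$ sends the square defining $\Sigma A$ to a cartesian square. Hence $A\to\Omega\Sigma A$ is an equivalence. Since $\Omega$ is conservative, $\Sigma$ and $\Omega$ are inverse equivalences. So $\mathrm{Alg}(R)$ is stable [Lu1, Corollary 1.4.2.27]. Finally, $U$ is exact and preserves filtered colimits, so it preserves all colimits. ∎

## 3. The free algebra modulo $p$

In this section algebras are over $\mathbb F_p$. Put $\mathbf H=H\mathbb F_p$, and let $\mathcal A=H^*(\mathbf H;\mathbb F_p)$ be the Steenrod algebra.

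Let $\mathcal B$ be the algebra of generalized Steenrod operations. It is generated by $P^s$ for $s\in\mathbb Z$, together with $\beta P^s$ if $p$ is odd, subject to the Adem relations. It is graded by word length, $\mathcal B=\bigoplus_j\mathcal B_j$.

A monomial $P^I=\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_j}P^{s_j}$ is *admissible* if $s_i\ge ps_{i+1}+\epsilon_{i+1}$ for all $i<j$. Put $c=2$ for odd $p$. For $p=2$, put $c=1$ and take all $\epsilon_i=0$. Then $\beta^\epsilon P^s$ has cohomological degree $cs(p-1)+\epsilon$. Define
$$e(I)=cs_1-\sum_{i\ge2}\big(cs_i(p-1)+\epsilon_i\big),\qquad e(\varnothing)=-\infty .$$

We use two published inputs.

**Fact 1** (May [May]; Mandell [Ma1, Theorem 1.4 and §11]; see also [BS, §1.2]). The admissible monomials form a basis of $\mathcal B$. This algebra acts naturally on the cohomology of $\mathcal E$-algebras, with the Cartan formula for products and tensor products. In degree zero, $P^0a=a^p$. On the cohomology of spaces, the action is through a surjection $\mathcal B\to\mathcal A$ whose kernel is the *left* ideal $\mathcal B(1-P^0)$. Equivalently,
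$$\operatorname{colim}\big(\mathcal B_0\xrightarrow{\cdot P^0}\mathcal B_1\xrightarrow{\cdot P^0}\cdots\big)\cong\mathcal A.\tag{2}$$

**Fact 2** (May and Cohen [CLM, I §4 and III §3]). Let $x_r$ have even cohomological degree $r$. The cohomology $V_r$ of the free algebra $\mathcal E\langle x_r\rangle$ is the free nonunital graded-commutative algebra on the classes $P^Ix_r$ with $I$ admissible and $e(I)<r$. For odd $l\ge3$, the map $H^*\mathcal E_l\langle x_r\rangle\to V_r$ is injective. Its image is generated by $x_r$ and those generators $P^Ix_r$ whose last entry satisfies $r-cs_j<l$.

For $r=-2$, Fact 2 is the computation of the homology of the free $E_\infty$- and $E_l$-spaces on $S^2$, with $Q^s=P^{-s}$. The Browder bracket vanishes because $l$ is odd. Changing $r$ by an even number only shifts the complex in each arity and relabels the operations, which gives the general statement.

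For an $\mathcal E$-algebra $A$, let $\Phi_rA=u^{\otimes(-r)}\otimes A$, viewed as an $\mathcal O$-algebra through $\mathcal O\to\Lambda^r\mathcal E$. Then $H^0\Phi_rA=H^rA$. By the definition of $\sigma$, we have $\Phi_{r+1}(u\otimes A)=\Phi_rA$.

Let $F=\bigoplus_nF(n)$ be the free $\mathcal O$-algebra on a generator $x$ of degree zero, where $F(n)=\mathcal O(n)\otimes_{\Sigma_n}\mathbb F_p$. The point of Definition 2.1 is that the cohomology of $F$ is $\mathcal B$ itself, with no completion.

**Proposition 3.1.** *There is an isomorphism $H^*F\cong\mathcal B$, carrying $H^*F(p^j)$ onto $\mathcal B_j$, with the following properties.*

1. *For even $r\ge0$ and $a\in H^rA$, the map $F\to\Phi_rA$ classifying $a$ induces $b\mapsto ba$.*
2. *Let $\theta:F\to F$ send $x$ to a cycle in $F(p)$ representing $P^0$. Then $\theta$ induces right multiplication by $P^0$.*
3. *The map $F\to\mathbb F_p^{\mathbf H}$ classifying the fundamental class $\iota$ induces the quotient map $\mathcal B\to\mathcal A$.*

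*Proof.* Apply (1) with $G=\Sigma_n$ and $Z=\mathbb F_p$. The terms of the tower are finite in each degree, so
$$H^dF(n)=\operatorname*{colim}_m\ \lim_r\ H^{d+r}\big(\mathcal E_{m+r}\langle x_r\rangle(n)\big),$$
where $(n)$ denotes the arity $n$ part. We may restrict to odd $m\geq3$ and even $r$. By Fact 2, every term is then a subspace of $V_r$.

The transition map is induced by the algebra map
$$\mathcal E\langle x_{r+2}\rangle\to u\otimes u\otimes\mathcal E\langle x_r\rangle,\qquad x_{r+2}\mapsto 1\otimes1\otimes x_r .$$
Products vanish in $H^*(u\otimes u\otimes\mathbb F_p)$, and $P^0$ acts there as the identity. By the Cartan formula, the transition map kills decomposables and sends $P^Ix_{r+2}$ to $P^Ix_r$.

If $n$ is not a power of $p$, every class of arity $n$ is decomposable, so the limit is zero.

Now fix $n=p^j$, $d$ and $m$. For $l=m+r$, the last condition in Fact 2 reads $cs_j>-m$, which is independent of $r$. By admissibility it bounds every $s_i$ from below. So only finitely many admissible $I$ of length $j$ and degree $d$ satisfy it. For large $r$ they all have $e(I)<r$.

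The $r$-th term is then the direct sum of the decomposables and a space with basis these $P^Ix_r$. Hence the limit has as basis the corresponding sequences $(P^Ix_r)_r$. Taking the union over $m$ gives $H^*F(p^j)\cong\mathcal B_j$.

Thus $b\in\mathcal B$ corresponds to the unique class that the projection $q_r:F\to\Phi_r\mathcal E\langle x_r\rangle$ sends to $bx_r$ for all even $r$. Assertion 1 follows by naturality. The map $q_r\theta$ classifies $P^0x_r$, so it sends $b$ to $bP^0x_r$. This proves assertion 2.

For assertion 3, consider the exact sequence of $\mathcal E$-algebras
$$0\to u\otimes A\to\tilde N^*(\Delta^1)\otimes A\to A\to0 .$$
Its middle term is acyclic, so $\Omega\Phi_{r+1}A\simeq\Phi_rA$. Hence $\Phi_r\mathbb F_p\simeq\Sigma^r\mathbb F_p$ in $\mathrm{Alg}(\mathbb F_p)$.

The functor $K\mapsto\Phi_r\tilde N^*(K;\mathbb F_p)$ sends colimits of pointed spaces to limits, as can be checked after applying $U$. It is therefore determined by its value on $S^0$, and
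$$\Phi_r\tilde N^*(K;\mathbb F_p)\simeq\mathbb F_p^{\Sigma^{-r}\Sigma^\infty K}.$$
On cohomology this is the usual identification, up to a scalar in $\mathbb F_p^\times$.

Take $K=K(\mathbb F_p,r)$ with $r$ even. By assertion 1, the image of $b$ in $H^*(\mathbf H;\mathbb F_p)$ restricts to $b\iota_r\in\tilde H^*(K;\mathbb F_p)$. These restrictions are jointly injective, which proves assertion 3. ∎

**The Frobenius.** Let $k$ be a field of characteristic $p$, and put $F_k=k\otimes F$. For $A\in\mathrm{Alg}(k)$, the spectrum $\hom(F_k,A)$ is the underlying spectrum of $A$. So $\theta$ defines a natural map of spectra
$$\varphi=\theta^*:A\to A,$$
compatible with tensors and cotensors.

On $H_0$ it has the form $[a]\mapsto[\pi(a,\dots,a)]$ for some $\pi\in\mathcal O(p)_0$. Hence $\varphi(\lambda a)=\lambda^p\varphi(a)$ for $\lambda\in k$. The same holds in every degree, since $H_nA=H_0\Omega^nA$. On a commutative $k$-algebra in degree zero, $\varphi(a)=a^p$.

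In the weight-graded setting, let $F_w$ be free on a generator of degree $0$ and weight $w$. Then $\hom(F_w,A)=A(w)$, and $\theta:F_{pw}\to F_w$ induces $\varphi:A(w)\to A(pw)$.

## 4. A recognition principle

Let $E=\mathrm{End}(\mathbf H)$, a ring spectrum with $\pi_{-*}E=\mathcal A$. The functor $L=\mathbf H\otimes-$ from spectra to left $E$-modules has right adjoint $G=\hom_E(\mathbf H,-)$.

**Lemma 4.1.** *For bounded below $X$, the unit $X\to GLX$ is $p$-completion. The functors $L$ and $G$ restrict to an equivalence between bounded below $p$-complete spectra and bounded below $E$-modules. The functor $G$ preserves $n$-connectivity.*

*Proof.* Every $GM$ is $p$-complete, because $L(\mathbb S[1/p])=0$.

For an $\mathbf H$-module $N$, let $\kappa N=\hom_{\mathbf H}(E,N)$ be the module coinduced along $\mathbf H\to E$. Then $G\kappa N=N$. The action $\mathbf H\otimes N\to N$ is adjoint to a map $LN\to\kappa N$. On homotopy this is the natural map
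$$\mathcal A_*\otimes\pi_*N\to\mathrm{Hom}(\mathcal A,\pi_*N).$$
It is bijective when $N$ is bounded below, since $\mathcal A$ has finite type. So the unit is an equivalence for such $N$.

We have $LX=\lim_nL\tau_{\le n}X$. By Postnikov induction, the unit is an equivalence for every bounded below spectrum whose homotopy groups are killed by $p^2$. Applying this to $X/p$ proves the first assertion.

Now let $M$ be an $n$-connective $E$-module. Put $M_0=M$, and let $M_{s+1}$ be the fibre of the unit $M_s\to\kappa M_s$. This unit is injective on homotopy. If $M_s$ is $n$-connective, it is bijective in degrees $\le n$. By induction every $M_s$ is $n$-connective, and each map $M_{s+1}\to M_s$ is zero on homotopy.

Therefore $GM=\lim_sG(M/M_s)$. The successive fibres of this tower are the $n$-connective spectra $G\kappa M_s=M_s$. So the tower is $n$-connective and surjective on $\pi_n$. It follows that $GM$ is $n$-connective and that $\pi_nGM\to\pi_nM$ is onto. In particular, $G$ is conservative on bounded below modules.

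By the first assertion and the triangle identity, $G$ inverts the counit $LGM\to M$. Hence the counit is an equivalence. ∎

A *localizing* subcategory is a full stable subcategory closed under colimits.

**Lemma 4.2.** *Let $\mathcal P$ be a localizing subcategory of a presentable stable ∞-category, and let $\mathbf 1,J\in\mathcal P$. Assume:*

- *(i) on $\mathcal P$, the functor $\hom(J,-)$ is conservative and preserves sums;*
- *(ii) there is an equivalence $\mathbf H\to\hom(J,\mathbf 1)$ whose adjoint $J\to\mathbf 1^{\mathbf H}$ is an equivalence.*

*Then $J$ generates $\mathcal P$ as a localizing subcategory. The functor $\hom(J,-)$ is an equivalence from $\mathcal P$ to left $E$-modules, and it carries $X\otimes\mathbf 1$ to $LX$.*

*Proof.* By (ii), the natural map $\hom(X,\mathbf H)\to\hom(\mathbf 1^{\mathbf H},\mathbf 1^X)$ is an equivalence for $X=\mathbb S$, hence for all $X$. So $\mathrm{End}(J)\simeq E^{\rm op}$, and $\hom(J,\mathbf 1)\simeq\mathbf H$ as a left $E$-module.

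By (i), $J$ is a compact generator of $\mathcal P$. The Schwede–Shipley theorem [Lu1, Theorem 7.1.2.1] then says that $\hom(J,-)$ is an equivalence onto right $\mathrm{End}(J)$-modules. It preserves colimits and sends $\mathbf 1$ to $\mathbf H$, which gives the last assertion. ∎

## 5. Proof of Theorem A

Call a $k$-vector space $M$ with a Frobenius-semilinear operator $\varphi$ *solvable* if it is spanned by fixed vectors. The field $k$ with its Frobenius is a simple object among such spaces. So solvability means that $M$ is a direct sum of copies of $k$, that is, $M=k\otimes_{\mathbb F_p}M^\varphi$.

Solvable spaces are therefore closed under sums, subobjects and quotients. Since $k$ is separably closed, $1-\varphi$ is surjective on them. Fixed vectors consequently lift through extensions, so solvable spaces are also closed under extensions. Thus the algebras with solvable homology form a localizing subcategory $\mathcal P\subset\mathrm{Alg}(k)$.

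Let $J$ be the cofibre of $1-\theta:F_k\to F_k$ in the stable category $\mathrm{Alg}(k)$. Then $\hom(J,A)$ is the fibre of $1-\varphi$ on $A$. For $A\in\mathcal P$ this gives
$$H_*A\cong k\otimes_{\mathbb F_p}\pi_*\hom(J,A),\tag{3}$$
so condition (i) of Lemma 4.2 holds.

The Artin–Schreier sequence identifies $\hom(J,k)$ with $\mathbf H$. The adjoint $J\to k^{\mathbf H}$ restricts on $F_k$ to the map classifying $\iota$. Right multiplication by $1-P^0$ on $\mathcal B$ is injective, as one sees from the component of least length. By Proposition 3.1, the adjoint therefore induces
$$k\otimes\mathcal B/\mathcal B(1-P^0)\longrightarrow k\otimes\mathcal A=H^*(\mathbf H;k),$$
which is an isomorphism by Fact 1. So condition (ii) holds with $\mathbf 1=k$.

Finally, $J\simeq k^{\mathbf H}$ lies in $\mathcal P$, because $\varphi$ acts on it through the Frobenius of the coefficients. Lemmas 4.1 and 4.2, together with (3), now prove part 1.

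For part 2, consider the natural map $Y\to DY:=\hom(k^Y,k)$. By (ii) it is an equivalence for $Y=\mathbf H$. Also $k^Y=\operatorname{colim}_nk^{\tau_{\le n}Y}$, as can be checked on cohomology. By Postnikov induction, $Y\to DY$ is an equivalence whenever $Y$ is bounded below and its homotopy groups are finite $p$-groups.

For $Y$ as in the theorem, this applies to $Y/p$. The spectrum $DY$ is $p$-complete because $k^{\mathbb S[1/p]}=0$. Hence $Y\simeq DY$, and
$$\hom(X,Y)\simeq\hom(X,DY)\simeq\hom(k^Y,k^X).\qquad\square$$

## 6. Proof of Theorem B

For $R=\mathbb Z$ or $\mathbb F_p$, let $\mathbb P_R=\bigoplus_{w\in\mathbb Q_{>0}}Rt^w$. This is a nonunital commutative ring, with $t^w$ in weight $w$.

**Lemma 6.1.** *Let $A\in\mathrm{Alg}^{\rm gr}(R)$ have $p$-local homology. Then $A$ splits canonically as $A'\oplus A''$, where $H_*A'$ lies in the weights $p^{\mathbb Z}$ and $H_*A''$ lies in the other weights.*

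*Proof.* The $p$-local algebras are compactly generated by the objects $(F_w)_{(p)}$. By Lemma 2.2, the homology of $(F_w)_{(p)}$ lies in the weights $wp^j$.

Let $A'\to A$ be the colocalization onto the localizing subcategory generated by the $(F_w)_{(p)}$ with $w\in p^{\mathbb Z}$. This map is an equivalence in the weights $p^{\mathbb Z}$, and $A'$ is acyclic in the other weights. Define $A''$ in the same way from the remaining generators. Then $A'\oplus A''\to A$ is an equivalence. ∎

### The theorem modulo $p$

Let $\mathcal P_p\subset\mathrm{Alg}^{\rm gr}(\mathbb F_p)$ be the subcategory of perfect algebras. It is closed under limits and colimits. It contains $\mathbf 1_p:=(\mathbb P_{\mathbb F_p})'$, since $\varphi(t^w)=t^{pw}$. Put
$$J_p=\operatorname{colim}\big(F_1\xrightarrow{\theta}F_{1/p}\xrightarrow{\theta}F_{1/p^2}\to\cdots\big),$$
so that
$$\hom(J_p,A)=\lim\big(\cdots\xrightarrow{\varphi}A(1/p)\xrightarrow{\varphi}A(1)\big).\tag{4}$$

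**Proposition 6.2.** *The object $J_p$ generates $\mathcal P_p$ as a localizing subcategory. The functor $A\mapsto A(1)$ lifts to an equivalence from $\mathcal P_p$ to left $E$-modules, carrying $X\otimes\mathbf 1_p$ to $LX$.*

*Proof.* We apply Lemma 4.2. On $\mathcal P_p$ the functor (4) is $A\mapsto A(1)$. This gives condition (i) and an equivalence $\mathbf H\simeq\hom(J_p,\mathbf 1_p)$. It remains to show that the adjoint $f:J_p\to\mathbf 1_p^{\mathbf H}$ is an equivalence. This will also show that $J_p\in\mathcal P_p$.

Both sides are acyclic outside the weights $p^{\mathbb Z}$. In those weights we may replace $\mathbf 1_p$ by $\mathbb P_{\mathbb F_p}$. The functor $A\mapsto\bigoplus_wAt^w$ is right adjoint to forgetting weights, so it preserves cotensors. Hence
$$\mathbb P_{\mathbb F_p}^{\mathbf H}\simeq\bigoplus_w\mathbb F_p^{\mathbf H}\,t^w .$$
The restriction of $f$ to $F_{p^{-j}}$ classifies $\iota\,t^{p^{-j}}$. By Proposition 3.1, the map induced by $f$ in weight $p^i$ is $\operatorname{colim}_j\mathcal B_{i+j}\to\mathcal A$. This is the isomorphism (2). ∎

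### Lifting to the integers

Let $\rho_p:\mathrm{Alg}^{\rm gr}(\mathbb Z)\to\mathrm{Alg}^{\rm gr}(\mathbb F_p)$ be derived reduction modulo $p$, the left adjoint of restriction of scalars. Cell algebras are torsion-free, because $\mathcal O(n)_d$ is flat over $\mathbb Z[\Sigma_n]$. So the complex underlying $\rho_pA$ is $A\otimes^L\mathbb F_p$.

**Lemma 6.3.** *If $\rho_pB$ is perfect, then for every $A$ the map $\hom(B,A)\to\hom(\rho_pB,\rho_pA)$ is an equivalence modulo $p$.*

*Proof.* Represent $A$ by a cell algebra. The fibre of the map is $\hom(B,pA)$, where $pA$ is the kernel of $A\to A/pA$. The map $pA\to\lim_npA/p^nA$ is derived $p$-completion on underlying complexes, so it becomes an equivalence after tensoring with $\mathbb S/p$. It therefore suffices to show that $\hom(B,N)=0$ for $N=p^nA/p^{n+1}A$ and $n\ge1$.

The algebra $N$ is defined over $\mathbb F_p$, so $\hom(B,N)=\hom(\rho_pB,N)$. All operations of arity at least $2$ on $N$ vanish, since $2n\ge n+1$. The functor that gives a complex zero operations is exact, so every shift of $N$ is again represented by an algebra of this kind.

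Hence $\varphi=0$ on $H_*N$, and (4) gives $\hom(J_p,N)=0$. Since $J_p$ generates $\mathcal P_p$, we conclude that $\hom(\rho_pB,N)=0$. ∎

### The model of the sphere

Write $\mathbb S_{\mathbb Q}/\mathbb S=\bigoplus_p\mathbb S/p^\infty$. Let $T_p=(\mathbb S/p^\infty\otimes\mathbb P_{\mathbb Z})'$ be the summand given by Lemma 6.1 at the prime $p$. Let $F_1$ now denote the free algebra over $\mathbb Z$ on a generator of weight $1$, and let $F_1\to\mathbb P_{\mathbb Z}$ classify $t$. Define $\mathbf 1$ to be the fibre of the composite
$$\mathbb S_{\mathbb Q}\otimes F_1\to\mathbb S_{\mathbb Q}\otimes\mathbb P_{\mathbb Z}\to\bigoplus_p\mathbb S/p^\infty\otimes\mathbb P_{\mathbb Z}\to\bigoplus_pT_p .$$

By Lemma 2.2, the homology of the source is $\mathbb Q$, in weight $1$. In that weight the composite is $\mathbb Q\to\mathbb Q/\mathbb Z$. So $\mathbf 1(1)\simeq\mathbb Z$, and the other weights have torsion homology.

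The functor $\rho_p$ kills the source and every $T_\ell$ with $\ell\ne p$. Also $\Sigma^{-1}\mathbb S/p^\infty\otimes\mathbb P_{\mathbb F_p}\simeq\mathbb P_{\mathbb F_p}$. Hence
$$\rho_p\mathbf 1\simeq\Sigma^{-1}\rho_pT_p\simeq\mathbf 1_p .$$
Thus $\mathbf 1$ is perfect. Perfect algebras form a localizing subcategory, so every $X\otimes\mathbf 1$ is perfect. Its weight $1$ part is $C_*(X;\mathbb Z)$.

We show that $X\mapsto X\otimes\mathbf 1$ is the required equivalence. Its right adjoint is $\Gamma=\hom(\mathbf 1,-)$.

Call a spectrum $Z$ *complete* if $\hom(\mathbb S_{\mathbb Q},Z)=0$, or equivalently if $Z\simeq\prod_pZ^\wedge_p$. Let $C$ be the cofibre of the map $F_1\to\mathbf 1$ classifying $1\in H_0\mathbf 1(1)$. Then $\mathbb S_{\mathbb Q}\otimes C=0$. So in the fibre sequence
$$\hom(C,A)\to\Gamma A\to A(1)\tag{5}$$
the first term is complete, and it vanishes if $A$ is rational.

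### Full faithfulness

Let $X$ be bounded below, and let $\eta:X\to\Gamma(X\otimes\mathbf 1)$ be the unit. By Proposition 6.2 and Lemma 4.1, the composite
$$X\xrightarrow{\eta}\Gamma(X\otimes\mathbf 1)\to\hom(\mathbf 1_p,X\otimes\mathbf 1_p)$$
is $p$-completion. By Lemma 6.3, $\eta$ is therefore an equivalence modulo every prime. So its fibre is rational.

The composite of $\eta$ with the second map of (5) is the Hurewicz map $X\to X\otimes H\mathbb Z$. Its fibre is $X\otimes\tau_{\ge1}\mathbb S$. Each homotopy group of this spectrum has finite exponent, because $X$ is bounded below and the positive stable stems are finite. So it is complete.

By (5), the fibre of $\eta$ is then complete as well. A complete rational spectrum is zero, so $\eta$ is an equivalence.

### Essential surjectivity

Let $A$ be perfect, with $A(1)$ $n$-connective. By Lemma 6.3,
$$(\Gamma A)/p\simeq\hom(\mathbf 1_p,\rho_pA)/p .$$
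By Proposition 6.2 and Lemma 4.1, this spectrum is $n$-connective for every $p$.

Put $Z=\hom(C,A)$. By (5), every $Z/p$ is $(n-1)$-connective. Hence $Z\simeq\prod_p\lim_iZ/p^i$ is $(n-2)$-connective, and $\Gamma A$ is bounded below.

Let $N$ be the cofibre of the counit $\Gamma A\otimes\mathbf 1\to A$. It is perfect, and $N(1)$ is bounded below. The unit is an equivalence at $\Gamma A$, so $\Gamma N=0$.

By Lemma 6.3, the $p$-complete spectrum $\hom(\mathbf 1_p,\rho_pN)$ vanishes modulo $p$, so it is zero. Proposition 6.2 and Lemma 4.1 give $\rho_pN=0$ for all $p$. Thus $N$ is rational.

Now (5) gives $N(1)\simeq\Gamma N=0$. In the other weights, $H_*N$ is both torsion and rational. So $N=0$, and Theorem B is proved. ∎

### Proof of Corollary C

Define an operad $\mathcal T$ by $\mathcal T(n)=\bigoplus_{(w_1,\dots,w_n)}\mathcal O(n)$, summed over $n$-tuples of weights, with a new unit adjoined in arity one. If $w_i=\sum_lv_l$, the composite $(a;\vec w)\circ_i(b;\vec v)$ is $a\circ_ib$ with $\vec v$ substituted for $w_i$. Otherwise the composite is zero.

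The elements $e_w=(1;w)$ are orthogonal idempotents. The functor $A\mapsto\bigoplus_wA(w)$ from weight-graded $\mathcal O$-algebras to $\mathcal T$-algebras has right adjoint $B\mapsto(e_wB)_w$. Both functors preserve quasi-isomorphisms, and the unit is an isomorphism. So the left adjoint induces a fully faithful functor of ∞-categories. Compose it with the embedding of Theorem B. ∎

## 7. Comparison with Gill's operad

Lemma 2.2 and Proposition 2.3 hold for $\mathcal E_{\rm st}$, by the same proofs with every $\mathcal E_l$ replaced by $\mathcal E$. So $X\otimes k$ and $k^X$ are also defined as $\mathcal E_{\rm st}$-algebras. Gill's mod $p$ cochain functor sends homotopy colimits to limits and $\mathbb S$ to $\mathbb F_p$, so it is $X\mapsto\mathbb F_p^X$. For $X$ of finite $p$-type, his extension of scalars gives $k^X$.

**Corollary 7.1.** *Let $k$ be separably closed of characteristic $p$. Every bounded below $p$-complete spectrum $X$ can be recovered functorially from the $\mathcal E_{\rm st}$-algebra $X\otimes k$. If $X$ has finite $p$-type, it can also be recovered functorially from $k^X$. In particular, these functors are split injective on mapping spaces and injective on equivalence classes.*

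*Proof.* Restriction from $\mathcal E_{\rm st}$ to $\mathcal O$ commutes with $U$, so it preserves limits and colimits. It therefore preserves $X\otimes k$ and $k^X$. By Theorem A and its proof, we recover $X$ by restricting and then applying $\hom(k,-)$ or $\hom(-,k)$, respectively. ∎

We finish by explaining why the smaller operad is needed in this argument. Take $p=2$. Gill's algebra of operations $\widehat{\mathcal B}$ consists, in each degree, of possibly infinite sums of admissible monomials with bounded length and with excess tending to infinity. Products are computed termwise. In [Gi, §4.6] it is asserted that the sequence
$$0\to\widehat{\mathcal B}\xrightarrow{\ \cdot(1-P^0)\ }\widehat{\mathcal B}\to\mathcal A\to0$$
is exact, where the map to $\mathcal A$ kills the monomials with a negative entry. The cell model for the cochains of $H\mathbb F_p$ in [Gi, §7.1] depends on this assertion.

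**Proposition 7.2.** *The element $z=\sum_{s\ge1}P^sP^{-s}$ maps to zero in $\mathcal A$ but does not lie in $\widehat{\mathcal B}(1-P^0)$.*

*Proof.* The first assertion is clear. Suppose that $z=y(1-P^0)$. Comparing lengths shows that the component of $y$ of length $N+2$ is $z(P^0)^N$. Since $y$ has bounded length, it suffices to prove that $z(P^0)^N\ne0$ for all $N$.

For $a<2b$, the Adem relation expresses $P^aP^b$ in terms of the monomials $P^{a+b-i}P^i$ with $a-b+1\le i\le a/2$. If $a,b\le0$, both new entries are $\le0$. So the admissible expansion of $P^{-s}(P^0)^N$ has only nonpositive entries.

Prefixing $P^s$ keeps each of these monomials admissible, and different values of $s$ give different monomials. It therefore suffices to find one $s$ with $P^{-s}(P^0)^N\ne0$. Take $s=2^N$. In the polynomial algebra $V_0$ of Fact 2, the Cartan formula gives
$$P^{-2^N}(P^0)^Nx_0=P^{-2^N}\big(x_0^{2^N}\big)=(P^{-1}x_0)^{2^N}\ne0.\qquad\square$$

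By Proposition 3.1, passing from $\mathcal E_{\rm st}$ to $\mathcal O$ removes exactly the infinite sums.
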